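\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lf}{\operatorname{lf}}
\newcommand{\Det}{\operatorname{Det}}

\begin{document}

\title[Vector-valued modular forms in characteristic two]
{Vector-valued modular forms\\ of degree two and three\\ in characteristic two}
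\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11F46, 14J15}

\begin{abstract}
We identify the Siegel modular forms of degree $2$ and $3$ in characteristic
$2$, of all scalar and vector weights, with explicit polynomials. In degree
$2$ we decide which modules of vector-valued forms are Cohen--Macaulay and
give bases for all of these.
\end{abstract}

\maketitle

\section{Introduction}

Igusa \cite{Igusa1962} derived the ring of complex Siegel modular forms of
degree $2$ from his study \cite{Igusa1960} of curves of genus $2$. Modules of
vector-valued forms of weight $(j,k)$ were later determined for some small
$j$, see \cite{Satoh,Ibukiyama,vD}. For the scalar-valued forms of degree $3$
we refer to \cite{Tsuyumine,Runge,LR,CG26}. Cl\'ery, Faber and van der Geer
\cite{CFG17,CFG19,CFG20} characterized the forms of degree $2$ and $3$ as
the covariants of binary sextics and the concomitants of ternary quartics that
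satisfy an order condition. None of this work covers characteristic $2$.

In that characteristic Cl\'ery and van der Geer \cite{CG} found the ring of
scalar-valued forms of degree $2$. It is
$$
\R_2(\FF_2)=\FF_2[\psi_1,\chi_{10},\psi_{12},\chi_{13},\chi_{48}]/
(\chi_{13}^4+\psi_1^3\chi_{10}\chi_{13}^3+\psi_1^4\chi_{48}+\chi_{10}^4\psi_{12}),
\eqno(1)
$$
with $\psi_1$ the Hasse invariant. They also constructed forms of weights
$(3,-1)$ and $(2,0)$. Here we treat all weights, and degree $3$ as well as
degree~$2$.

Let $g=2$ or $3$ and $G=\GL_g(\FF_2)$. Take a variable $u_P$ for each point
$P$ of $\PP^{g-1}(\FF_2)$. We call a monomial $u^n=\prod u_P^{n_P}$
\emph{admissible} if
$$
v_H(u^n):=\sum_{P\notin H}n_P-\sum_{P\in H}n_P\ \geq\ 0
\quad\text{for all hyperplanes $H\subset\PP^{g-1}(\FF_2)$.}
\eqno(2)
$$
Let $T_2\subset \FF_2[u_P]$ and $T_3\subset\FF_2[u_P]/(1+\sum u_P)$ be the
subrings spanned by the admissible monomials. The two ambient rings are
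polynomial rings, and we grade them as follows. For $g=2$ we write
$$
u_1=s^2+p,\qquad u_2=s^2+p+s+u,\qquad u_3=u
\eqno(3)
$$
for the variables of $(0:1)$, $(1:1)$, $(1:0)$, and give $s,p,u$ the weights
$3,4,-2$. For $g=3$ we view the $u_P$ as the values of the quartic
$$
xyz(x+y+z)+q(x^2,y^2,z^2),
\eqno(4)
$$
with $q$ the universal quadratic form; a coefficient of $q$ gets weight $e-1$
if its monomial in (4) has degree $e$ in $z$.

Let $\rho:\GL_g\to\GL(W)$ be a finite-dimensional algebraic representation
over $\FF_2$. A vector on which ${\rm diag}(1,\ldots,1,\epsilon)$ acts by
$\epsilon^e$ gets weight $-e$. For $F\in T_g\otimes W$ we let $\wt(F)$ be the
highest weight occurring in $F$. We write $M_{\rho,k}(\Gamma_g)$ for the space
of modular forms of degree $g$ and weight $\rho\otimes\det^k$ over $\FF_2$.

\begin{theorem}\label{model}
For $g=2,3$, every $\rho$ and every $k\in\ZZ$ we have
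$$
M_{\rho,k}(\Gamma_g)\cong\{F\in(T_g\otimes W)^G:\ \wt(F)\leq k\}.
$$
These isomorphisms are functorial in $\rho$, respect products and send
$\psi_1$ to $1$.
\end{theorem}

For $g=2$ and trivial $\rho$ this gives (1) in a few lines. In degree $2$ we
now take $\rho=\Sym^j$ and put $M_j=\oplus_kM_{j,k}(\Gamma_2)$ and
$M=\oplus_jM_j$.

\begin{theorem}\label{ring}
The ring $M[1/\psi_1]$ is generated over $\FF_2[\psi_1^{\pm1}]$ by
$\chi_{10},\psi_{12},\chi_{13}$ and five forms of weights $(2,0)$, $(3,-1)$,
$(1,11)$, $(2,10)$, $(1,15)$. The ideal of relations is generated by the five
relations {\rm (7)} below.
\end{theorem}

By (1) the ring $M_0$ is free over
$\cP=\FF_2[\psi_1,\chi_{10},\psi_{12},\chi_{48}]$. We determine exactly how far
this extends. Put $\delta(\alpha)=0,1,1,2$ for $\alpha\equiv0,1,2,3\pmod 4$.

\begin{theorem}\label{modules}
The module $M_j$ is free over $\cP$, that is, Cohen--Macaulay, if and only if
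$j$ is even and $j\leq6$, or $j$ is odd and $j\leq17$. For these $j$ we have
$$
\sum_k\dim M_{j,k}(\Gamma_2)\,t^k=
\frac{N_j(t)}{(1-t)(1-t^{10})(1-t^{12})(1-t^{48})}
$$
with
$$
N_j=\varepsilon_j(1+t^{13}+t^{26}+t^{39})+(1+t^{24})
\sum_{0\leq i<j/2}\ \sum_{\alpha=\alpha_i}^{\alpha_i+3}
t^{3\alpha+10\delta(\alpha)+2i-j}.
$$
Here $\varepsilon_j$ is $1$ for even $j$ and $0$ for odd $j$, and
$(\alpha_0,\alpha_1,\ldots)$ is given by
$$
\begin{array}{c|l||c|l}
j&(\alpha_i)&j&(\alpha_i)\\ \hline
1,2&(2)&9&(4,4,2,0,0)\\
3&(4,0)&11&(6,3,4,1,0,-2)\\
4&(2,2)&13&(6,4,3,2,1,0,-2)\\
5,6&(4,2,0)&15&(7,5,4,2,2,0,-1,-3)\\
7&(4,2,2,0)&17&(6,6,5,3,2,1,0,-2,-3)
\end{array}
$$
\end{theorem}

Explicit bases are given in Section \ref{sec-modules}. For the other $j$,
Theorem \ref{model} presents each $M_{j,k}(\Gamma_2)$ as the solution space of
a finite linear system, but we have no closed formula for its dimension. We
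also do not obtain generators of $M$ itself or of the graded ring of degree $3$.

The proofs start from the classical trivialization of the Hodge bundle on the
Igusa cover of the ordinary locus (cf.\ \cite{Katz}), and from the normal forms
of ordinary curves in \cite{Igusa1960} and \cite{NR}. The $G$-invariant
functions on the space of quartics (4) were computed by M\"uller and
Ritzenthaler \cite{MR}. Testing regularity on the product locus or the
hyperelliptic locus follows \cite{CFG19,CFG20,CG}. The new point is that both
this condition and regularity on the non-ordinary locus become conditions on
monomials.

\section{Modular Forms}

All schemes and stacks are over $\FF_2$. Let $\A_g$ be the stack of principally
polarized abelian varieties, $\EE$ its Hodge bundle and $L=\det\EE$. Let $V$ be
the standard representation of $\GL_g$, with basis $x,y$ or $x,y,z$. A
representation $\rho$ defines a bundle $\EE_\rho$, with $V$ giving $\EE$, and
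$$
M_{\rho,k}(\Gamma_g)=H^0(\A_g,\EE_\rho\otimes L^k).
$$
As $\A_g$ is smooth, a rational section is regular as soon as it has no pole
along a divisor.

Verschiebung gives a map $\EE\to\EE^{(2)}$ to the Frobenius twist. It is
invertible precisely on the ordinary locus, and its determinant is $\psi_1$. For
a Jacobian it is the linearized Cartier operator, so it sends a regular
logarithmic differential $\omega=df/f$ to $\omega^{(2)}$. In particular $\psi_1$
has the value $1$ on a basis of logarithmic differentials.

\begin{lemma}\label{log}
Let $C$ be a smooth curve over the fraction field of a discrete valuation ring
$\cO$, whose Jacobian has good ordinary reduction. A basis of $H^0(C,\Omega^1)$
consisting of logarithmic differentials is a basis of $\EE$ over $\cO$.
\end{lemma}
\begin{proof}
Choose a basis of $\EE$ over $\cO$. Let $N\in\GL_g(\cO)$ be the matrix of
Verschiebung, and let $\gamma$ have the coordinates of the given differentials
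as its columns. Then $N\gamma=\gamma^{(2)}$. The least valuation $m$ of an entry
of $\gamma$ therefore satisfies $m=2m$, and $\det\gamma=\det N$ is a unit.
\end{proof}

\section{Ordinary curves of genus $2$ and $3$}

Put $V_{j,l}=\Sym^jV\otimes(\det V)^l$ and
$$
\cX_2=V_{3,-1}\times V_{6,-2},\qquad \cX_3=V_{4,-1}.
$$
A point $(a,b)$ of $\cX_2$ defines the curve $\eta^2+a\eta=b$, and a point
$\Phi$ of $\cX_3$ defines a plane quartic. Let $\cX_g^0$ be the open set where
the curve is smooth. Sending $\ell\in V$ to $\ell\,dx/a$ (with $y=1$), or to
$\ell\,dx/\Phi_y$ (with $z=1$), identifies $V$ with the regular differentials.

The stack of curves of genus $2$ is $[\cX_2^0/\GL(V)\ltimes V_{3,-1}]$, where
$v\in V_{3,-1}$ acts by $b\mapsto b+v^2+av$, see \cite[\S3]{CG}. It is an open
substack $U_2$ of $\A_2$, and the complement is the divisor $D_2$ of products of
elliptic curves.

The stack of non-hyperelliptic curves of genus $3$ is $[\cX_3^0/\GL(V)]$. On it
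the Torelli map is \'etale \cite{OS} and injective on geometric points, and
${\rm Aut}({\rm Jac}\,C)={\rm Aut}(C)\times\{\pm1\}$, see \cite{Serre}. So it is
an \'etale double cover of an open substack $U_3\subset\A_3$. In characteristic
$2$ the automorphism $-1$ acts trivially on $\EE$, hence all sections of
$\EE_\rho\otimes L^k$ descend to $U_3$. By \cite{OU} the complement of $U_3$
consists of hyperelliptic Jacobians and products. Its only divisorial component
is the closure $D_3$ of the hyperelliptic locus.

Thus in both cases a section of $\EE_\rho\otimes L^k$ over $U_g$ is a morphism
$f:\cX_g^0\to W$ such that
$$
f(\gamma\cdot\xi)=\det(\gamma)^k\rho(\gamma)f(\xi)\qquad(\gamma\in\GL(V)),
\eqno(5)
$$
and which for $g=2$ is invariant under $V_{3,-1}$.

Multiplication of polynomials gives isomorphisms
$$
V^{(2)}\otimes V\cong\Sym^3V\quad(g=2),\qquad
V^{(2)}\otimes\wedge^2V\cong\Sym^4V/(\Sym^2V)^{(2)}\quad(g=3).
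$$
They yield an equivariant linear surjection $\mu:\cX_g\to V^{(2)}\otimes V^\vee$
onto the space of $g\times g$ matrices, on which $\gamma$ acts by
$N\mapsto\gamma^{(2)}N\gamma^{-1}$. The fibre over the identity matrix consists
of the pairs with $a=xy(x+y)$, respectively the quartics (4). On this fibre the
basis of $V$ gives logarithmic differentials: for $g=2$ they are
$\ell\,dx/(x^2+x)$, and for $g=3$ they are
$\ell\,dx/(x^2+x)=\ell\,dy/(y^2+y)$.

Let $\cS_2$ be the torus with coordinates $u_P$, and let $\cS_3$ be the
hyperplane section $\sum u_P=1$ of the torus with coordinates $u_P$.

\begin{proposition}\label{ordinary}
The sections of $\EE_\rho\otimes L^k$ over the part of $U_g$ where
$\det\mu\neq0$ correspond bijectively to the elements of
$(\cO(\cS_g)\otimes W)^G$.
\end{proposition}
\begin{proof}
By Lang's theorem $\gamma\mapsto\gamma^{(2)}\gamma^{-1}$ is an \'etale
$G$-cover of $\GL_g$. So such a section is the same as a $G$-equivariant map
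from $\mu^{-1}(1)\cap\cX_g^0$ to $W$, invariant under $V_{3,-1}$ if $g=2$.

For $g=3$ the values $u_P=\Phi(P)$ identify the space of quartics (4) with the
hyperplane $\sum u_P=1$. The partial derivatives of $\Phi$ are $yz(y+z)$,
$xz(x+z)$ and $xy(x+y)$. Their common zeros are the seven points $P$, so $\Phi$
is smooth if and only if all $u_P\neq0$.

For $g=2$ write $b=\sum b_ix^{6-i}y^i$. The element $v=b_1x^3+b_3x^2y+b_5y^3$
transforms $b$ into a polynomial in $x^2,y^2$. This shape is preserved only by
the $v=\lambda a$, and these add an arbitrary multiple of $a^2$. Modulo $a^2$
such a sextic is determined by its values $u_P$ at the three zeros of $a$. So
the invariant functions are the functions of
$$
u_1=b_6+b_5^2,\qquad u_2=\sum_ib_i+b_1^2+b_3^2+b_5^2,\qquad u_3=b_0+b_1^2 .
\eqno(6)
$$
By the Jacobian criterion the curve is smooth if and only if $u_1u_2u_3\neq0$.
\end{proof}

\section{Polynomials and modular forms}

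Let $f\neq0$ correspond to $F$ under Proposition \ref{ordinary}. It remains to
examine $f$ along the divisors $\det\mu=0$ and $D_g$. We extend $\wt$ to
$\cO(\cS_g)\otimes W$ by $\wt(F/u^n)=\wt(F)-\wt(u^n)$.

\begin{lemma}\label{hasse}
The order of $f$ along $\det\mu=0$ is $k-\wt(F)$.
\end{lemma}
\begin{proof}
This hypersurface in $\cX_g$ is irreducible. A general singular matrix lies in
the orbit of ${\rm diag}(1,\ldots,1,0)$, by the Fitting decomposition and Lang's
theorem. The general curve over this matrix, $\eta^2+x^2y\,\eta=b$ or
$xyz(x+y)=q(x^2,y^2,z^2)$, is smooth. So the order is the $\epsilon$-adic order
of $f(\xi_\epsilon)$, where
$$
\xi_\epsilon=(xy(x+\epsilon y),b)\qquad\text{or}\qquad
\xi_\epsilon=xyz(x+y+\epsilon z)+q(x^2,y^2,z^2)
$$
with generic $b$ or $q$. Note that $\det\mu(\xi_\epsilon)=\epsilon$. For
$\gamma={\rm diag}(1,\ldots,1,\epsilon)$ we have
$\mu(\gamma^{-1}\xi_\epsilon)=1$, and (5) gives
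$f(\xi_\epsilon)=\epsilon^k\rho(\gamma)F(\gamma^{-1}\xi_\epsilon)$.

For $g=3$ the element $\gamma^{-1}$ multiplies the coefficient of a monomial of
degree $e$ in $z$ by $\epsilon^{1-e}$, and the claim follows. For $g=2$ it
multiplies $b_i$ by $\epsilon^{2-i}$. By (3) and (6) the expansions of $s,p,u$
then begin with
$$
\epsilon^{-3}b_5,\qquad \epsilon^{-4}(b_6+b_4^2+b_3^4),\qquad
\epsilon^2(b_0+b_1^2).
$$
The three coefficients are algebraically independent, so no cancellation occurs.
\end{proof}

Next we extend $v_H$ to a valuation on $\cO(\cS_g)$. Using $G$ we may assume
that $H$ is the hyperplane where the last coordinate vanishes. For $g=2$ we take
the order in $t$ after substituting $(tu_1,tu_2,u_3/t)$ for $(u_1,u_2,u_3)$. For
$g=3$ let $Q_1=x(x+z)$ and $Q_2=y(y+z)$. These conics meet in the four points
$P\notin H$. The quartics (4) can be written uniquely as
$$
\alpha Q_1^2+Q_1Q_2+\beta Q_2^2+R,\qquad
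R\in\langle z^4,x^2z^2,y^2z^2,x^2y^2\rangle ,
$$
and we take the order in $t$ after substituting $(\alpha/t,\beta/t,tR)$ for
$(\alpha,\beta,R)$. In both cases $u_P$ has order $-1$ for $P\in H$ and order $1$
otherwise, in agreement with (2).

\begin{lemma}\label{divisor}
The section $f$ is regular along $D_g$ if and only if $v_H(F)\geq0$.
\end{lemma}
\begin{proof}
The substitution defines a curve over $K((t))$, with $K$ an algebraic closure of
the function field of $\cS_g$. We show that over a finite extension of $K((t))$
its Jacobian has good ordinary reduction, and that the reduction lies over the
generic point of $D_g$. Then $f$ is regular along $D_g$ if and only if its value
on this curve is integral. By Lemma \ref{log} this means $v_H(F)\geq0$.

For $g=2$ choose square roots $\alpha,\beta,\gamma\in K$ of $u_1,u_2,u_3$. The
curve is isomorphic to
$$
\eta^2+\eta=\frac{t^{1/2}\alpha}{x}+\frac{t^{1/2}\beta}{x+1}
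+\frac{\gamma x}{t^{1/2}} .
$$
Put $x=t^{1/2}X$ or $x=1+t^{1/2}X$, and in the second case remove the constant
term by a field extension. We get two different extensions of the $t$-adic
valuation to the function field, with residue curves
$$
\eta^2+\eta=\alpha/X+\gamma X\qquad\text{and}\qquad
\eta^2+\eta=\beta/X+\gamma X .
$$
These are ordinary elliptic curves with the algebraically independent
$j$-invariants $1/(u_1u_3)$ and $1/(u_2u_3)$. A residue curve of positive genus
occurs in the stable reduction, so the Jacobian reduces to their product.

For $g=3$ let $\lambda$ be a root of $\alpha\lambda^2+t\lambda+\beta$ and put
$Q=Q_1+\lambda Q_2$. The quartic becomes $\alpha Q^2/t+QQ_2+tR$. It is the
generic fibre of the complete intersection
$$
Q=t\eta,\qquad \alpha\eta^2+Q_2\eta+R=0
$$
in $\PP(1,1,1,2)$. At $t=0$ we have $\lambda^2=\beta/\alpha$, and the fibre is a
smooth double cover of the smooth conic $Q=0$. As $R$ is a square over $K$, it
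has the Artin--Schreier equation $\eta'^2+\eta'=\sqrt{\alpha R}/Q_2$. The right
side has simple poles at the four points $P\notin H$. So the fibre is
hyperelliptic of genus $3$, and it is ordinary by the Deuring--Shafarevich
formula. The four points have cross ratio $\lambda$ on the conic. The polar
coefficients are the $\sqrt{\alpha R(P)}$ times non-zero factors depending only
on $\lambda$. These five quantities are algebraically independent, and the curve
determines them up to finitely many choices. Since $\dim D_3=5$ we get the
generic point.
\end{proof}

\begin{lemma}\label{T}
We have $T_g=\{F\in\cO(\cS_g):v_H(F)\geq0\text{ for all }H\}$.
\end{lemma}
\begin{proof}
We have $\sum_{H\not\ni P}v_H(u^n)=2^{g-1}n_P$, so a Laurent monomial satisfying
(2) is a monomial. This settles the case $g=2$.

Let $g=3$, put $c=\prod u_P$, and let $\tilde T\subset\FF_2[u_P]$ be the span of
the admissible monomials. Take seven variables $\theta_H$ and map $u^n$ to
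$\prod\theta_H^{v_H(u^n)}$. This identifies $\tilde T$ with the part of degree
$0$ of $\FF_2[\theta_H]$ for a grading by a finite abelian group. With
$m_P=\prod_{H\not\ni P}\theta_H$ we have
$$
e:=c\,\Bigl(1+\sum_Pu_P\Bigr)=\prod_H\theta_H+\Bigl(\sum_Pm_P\Bigr)^2 .
$$
This is a sum of coprime forms of degrees $7$ and $8$ in the $\theta_H$, hence
irreducible. At a singular point of $e=0$ two coordinates
$\theta_H,\theta_{H'}$ vanish. The equation then reads $m_P=0$ for
$P=H\cap H'$, so a third coordinate vanishes. Thus the hypersurface is regular
in codimension $1$, and so it is normal. It follows that $\tilde T/(e)$ is a
normal domain. Inverting $c$ gives $\cO(\cS_3)$, hence $\tilde T/(e)=T_3$.

On $\theta_H=0$ the equation becomes $(n_1n_2+n_1n_3+n_2n_3)^2=0$, where $n_i$
is the product of the variables of the two other lines through the $i$th point
of $H$. This locus is irreducible. So the divisor $c=0$ of ${\rm Spec}\,T_3$ has
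at most seven components.

Each $v_H$ is non-negative on $T_3$ and positive on $c$. The admissible
monomials $\theta_{H'}^4$ with $H'\neq H$ generate a subgroup of finite index in
the group of Laurent monomials with $v_H=0$. The residues of the latter include
$\beta/\alpha$ and the four $\alpha R(P)$. So the centre of $v_H$ has dimension
$5$. The seven different valuations $v_H$ therefore belong to the components of
$c=0$, and normality gives the result.
\end{proof}

The hypersurface $e=0$ plays the role that the relation between the second order
theta constants has in Runge's work \cite{Runge} over $\CC$.

\begin{proof}[Proof of Theorem \ref{model}]
For invariant $F$ the value $v_H(F)$ does not depend on $H$. Now combine
Proposition \ref{ordinary} with Lemmas \ref{hasse}, \ref{divisor} and \ref{T}.
The isomorphism is evaluation on a logarithmic basis, which gives the stated
compatibilities.
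\end{proof}

\begin{corollary}
Let $\R_3(\FF_2)$ be the ring of scalar-valued forms of degree~$3$. Then
$\R_3(\FF_2)/(\psi_1-1)\cong\tilde T^G/(e)$. In particular this ring is spanned
by the orbit sums of admissible monomials.
\end{corollary}
\begin{proof}
The ring is $(\tilde T/e\tilde T)^G$, so it suffices that $e$ acts injectively on
$H^1(G,\tilde T)$. This group is graded by the degree in the $u_P$, and the
lowest part of $e$ is $c$. Multiplication by $c$ is injective on it, because
$c\tilde T$ is a direct summand of the permutation module $\tilde T$.
\end{proof}

\begin{example}
For $g=3$ we have $\wt(u_P)=-1$ if $P$ lies on $z=0$, and $\wt(u_P)=3$
otherwise. Hence $c$, $\sum_Pc/u_P$ and $\sum_H\prod_{P\notin H}u_P$ are Siegel
modular forms of weights $9$, $10$ and $12$. The product of $c$ with the
quartic (4) is a form of weight $\Sym^4\otimes\det^8$.
\end{example}

\section{The ring in degree $2$}

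From now on $g=2$ and $T=T_2$. The group $G=S_3$ permutes the $u_i$ and the
linear forms $\ell_1=x$, $\ell_2=x+y$, $\ell_3=y$ simultaneously. We write
$\sigma_i$ for the transposition fixing $i$, and $\{i,i',i''\}=\{1,2,3\}$. Put
$$
z_i=u_{i'}u_{i''},\qquad c=u_1u_2u_3,\qquad \tau=z_1+z_2+z_3,\qquad \chi=sc .
$$
The three numbers $v_H(u^n)$ have the same parity, so
$T=\FF_2[z_i]\oplus c\,\FF_2[z_i]$. The elementary symmetric functions of the
$z_i$ are $\tau,\chi,c^2$. Hence $T^G=\FF_2[c,\tau,\chi]$.

Let $B=T[x,y]^G$. The variables $s,p,u,x,y$ have weights $3,4,-2,0,-1$. We
write $\lf(F)$ for the \emph{leading form} of $F$, its part of highest weight,
and $O(m)$ for terms of weight $\leq m$. An element $F\in B$ that is homogeneous
of degree $j$ in $x,y$ is regarded as a modular form of weight $(j,\wt F)$. By
Theorem \ref{model} we have $M[1/\psi_1]=B[\psi_1^{\pm1}]$, and $M_j/\psi_1M_j$
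is the span of the leading forms of such $F$.

Put $\bar c=s^4u$. Since $\tau+s^4+s^3=p^2+sp+uu_2$, the elements
$$
\chi_{10}=c,\qquad\psi_{12}=\tau,\qquad\chi_{13}=\chi,\qquad
\chi_{48}=c^4\tau+\chi^4+c\chi^3
$$
have the leading forms $\bar c$, $s^4$, $\bar cs$ and $\bar c^4p^2$. The
monomials in them of degree $\leq3$ in $\chi_{13}$ form a basis of $T^G$, and
their leading forms are distinct monomials. This recovers (1).

\begin{lemma}\label{degree}
If all $G$-conjugates of $f\in T$ have $\wt\leq m$, then $f$ has degree at most
$m/3$ in the $u_i$. In particular the coefficients of a form of weight $(j,k)$
have degree at most $(j+k)/3$.
\end{lemma}
\begin{proof}
Each generator in (1) has degree at most a third of its weight. So the $i$th
elementary symmetric function of the conjugates has degree at most $im/3$, and
this bounds the degree of $f$. The coefficients of a form of weight $(j,k)$ span
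a $G$-stable space on which $\wt\leq j+k$.
\end{proof}

Consider the following elements of $B$, where $X=\sum u_i\ell_i$:
$$
h=x^2+xy+y^2,\qquad a=xy(x+y),\qquad Z_m=\sum_iz_i\ell_i^m,\qquad Y_1=cX .
$$
The leading forms of $h,a,Z_1,Z_2,Y_1$ are $x^2$, $x^2y$, $s^4y$, $s^4y^2$,
$\bar cs^2y$. So these five forms have the weights listed in Theorem \ref{ring}.
With $d_2=\chi+\tau^2$, $d_3=\tau\chi+c^2$ and $Y=Y_1+\tau Z_1$, and with
$\psi_1$ set equal to $1$, the relations are
$$
\begin{gathered}
YZ_1=d_3h+d_2Z_2,\qquad Z_1Z_2=d_2a+hY,\qquad YZ_2=d_3a+Z_1^3,\\
Y^2=d_3Z_2+d_2Z_1^2,\qquad Z_2^2=aY+hZ_1^2 .
\end{gathered}
\eqno(7)
$$

\begin{proof}[Proof of Theorem \ref{ring}]
Put $\xi=z_1+\tau$ and $\eta=z_3+\tau$. They span a copy of $V$, and
$\FF_2[z_i]=\FF_2[\tau,\xi,\eta]$. So $B=B'[\tau]\oplus cB'[\tau]$ with
$B'=\FF_2[\xi,\eta,x,y]^G$. We have
$$
\begin{gathered}
d_2=\xi^2+\xi\eta+\eta^2,\qquad d_3=\xi\eta(\xi+\eta),\\
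Z_1=\xi y+\eta x,\qquad Z_2=\xi y^2+\eta x^2,\qquad Y=\xi^2y+\eta^2x ,
\end{gathered}
$$
and (7) follows by expanding.

The ring defined by the generators $d_2,d_3,h,a,Z_1,Z_2,Y$ and the relations (7)
is spanned over $\FF_2[d_2,d_3,h,a]$ by $1,Z_1,Z_2,Y,Z_1^2,Z_1^3$. This
polynomial ring is the ring of invariants of $G\times G$, and the stabilizer of
$Z_1$ in $G\times G$ is the diagonal. So $Z_1$ has degree $6$ over it, and the
six elements are independent in $B'$. They span a subring with Hilbert series
$$
(1+t^2+2t^3+t^4+t^6)\big/\bigl((1-t^2)^2(1-t^3)^2\bigr).
$$
This is the Molien series of two copies of the two-dimensional irreducible
representation of $S_3$ over $\CC$. Over $\FF_4$, as over $\CC$, the
two-dimensional representation has a basis of eigenvectors of $A_3$ that are
exchanged by a transposition. In both cases the orbit sums of the
$A_3$-invariant monomials form a basis of the invariants. So $B'$ has the same
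Hilbert series, and (7) is a presentation of $B'$. Adjoining $\tau$ and $c$, with
$c^2=d_3+\tau d_2+\tau^3$, gives the theorem.
\end{proof}

\section{Modules of Vector-valued Forms}\label{sec-modules}

We first give a numerical criterion for a basis. Put $n=\lceil j/2\rceil$.

\begin{lemma}\label{criterion}
Suppose that $4(j+1)$ homogeneous elements of $M_j$ are linearly independent
over $\cP$ and that their weights $k$ add up to
$$
e_j=78(j+1)+100\,n-2j(j+1).
$$
Then they form a basis of $M_j$ over $\cP$.
\end{lemma}
\begin{proof}
By Galois descent $M_j$ has rank $j+1$ over the normal ring $M_0$. For forms
$F_0,\ldots,F_j$ of weights $(j,k_i)$ the determinant of the coefficients lies
in $M_0$ and has weight $\sum k_i+j(j+1)/2$. On the plane $u_1=u_2$ the $F_i$
take values in the $\sigma_3$-invariants of $\Sym^jV$. These are the polynomials
in $y$ and $x(x+y)$, a subspace of codimension $n$. So the determinant is
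divisible by $(u_1+u_2)^n$ and by its conjugates. The form
$$
\chi_{25}=d_3=c\,(u_1+u_2)(u_1+u_3)(u_2+u_3)
$$
has $\wt=25$ and $v_H=0$. By Lemma \ref{T} and Theorem \ref{model} we get
$\det(F_i)/\chi_{25}^n\in M_0$.

There is a unique alternating form $\Det$ of top degree on
$M_j\otimes{\rm Frac}(\cP)$ with
$$
\Det(\chi_{13}^\alpha F_i:0\leq\alpha\leq3,\ 0\leq i\leq j)
={\rm Norm}_{M_0/\cP}\bigl(\det(F_i)/\chi_{25}^n\bigr)
$$
for all bases $(F_i)$ over ${\rm Frac}(M_0)$. It is homogeneous and lowers the
sum of the weights by $e_j$. For a prime $\mathfrak p\subset\cP$ of height $1$
the ring $(M_0)_{\mathfrak p}$ is a semi-local Dedekind domain, so the finitely
generated submodules of $(M_j)_{\mathfrak p}$ are free over it. Hence the values
of $\Det$ on $M_j$ lie in every $\cP_{\mathfrak p}$, and so in $\cP$. On the
given elements the value is non-zero of weight $0$. Cramer's rule shows that
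they generate $M_j$.
\end{proof}

We need a supply of forms. Put $E_m=\sum_iu_i(\ell_{i'}\ell_{i''})^m$. By (3) we
have
$$
\begin{aligned}
Z_m&=u_1u_2\,y^m+u(s+u)x^m+uu_1\bigl((x+y)^m+x^m\bigr),\\
E_m&=(s+u)x^my^m+u_1y^m\bigl((x+y)^m+x^m\bigr)+ux^m(x+y)^m ,
\end{aligned}
$$
and both $u_1u_2$ and $\tau$ are of the form $s^4+O(9)$. With the abbreviations
$$
r=sx+py,\qquad w=s^2y^8+ux^8,
$$
of weights $3$ and $-2$, we read off
$$
\begin{aligned}
X&=s^2y+r+O(2),& Z_m&=s^4y^m+O(9-m)\quad(m\leq6),\\
E_1&=s^2y^2+ry+O(-2),& Z_{11}&=s^2u(x^{10}y+x^9y^2)+O(1),\\
E_2&=s^2y^4+sx^2y^2+py^4+O(-2),& Z_{12}&=sux^{12}+s^2wy^4+O(-1),\\
E_4&=sx^4y^4+w+O(-4),& Z_{17}&=s^2ux^{16}y+urx^{16}+O(-1),
\end{aligned}
\eqno(8)
$$
and $E_6=wx^4+O(-3)$. We also use
$$
S=\sum_iz_i\ell_i^{16}(u_{i'}\ell_{i''}+u_{i''}\ell_{i'})
=s^2ux^{16}y+s^2w^2y+O(-1).
$$
Here the term $i=3$ is $s^6y^{17}+O(-1)$, and the other two terms add up to
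$ux^{16}\bigl((s+u)^2y+u(s+u)x+uu_2y\bigr)+O(-7)$.

The following elements lie in $B$, because $cu_i=z_{i'}z_{i''}$. The subscript
is the degree $j$, and the leading forms follow from the formulas above.
$$
\begin{array}{l|l||l|l}
F&\lf(F)&F&\lf(F)\\ \hline
Z_m\ (m\leq8)&s^4y^m&Y_8=cE_4&\bar csx^4y^4\\
Z_m\ (m=9,10)&s^2wy^{m-8}&Y_8'=c^2(sE_4+h^2E_2+sa^2h)&\bar c^2sw\\
Z_{11}&\bar cs^{-2}x^{10}y&Y_{12}=cE_6&\bar cwx^4\\
Z_{12}&\bar cs^{-3}x^{12}&Y_{15}=\chi aZ_{12}+ch^2Z_{11}&\bar cs^3wx^2y^5\\
Y_1=cX&\bar cs^2y&Y_{15}'=\chi a^2Z_9+Z_7Y_8&\bar c^2s^{-1}x^{12}y^3\\
Y_2=cE_1&\bar cs^2y^2&Y_{17}=c(S+Z_{17})&\bar c(s^2w^2y+urx^{16})\\
Y_4=cE_2&\bar cs^2y^4&&
\end{array}
$$

We split polynomials into an even and an odd part according to the exponent of
$x$, and call $F$ \emph{even} if $\lf(F)$ has no odd part. The forms $h,a,\chi$
and all forms in the table except $Y_{17}$ are even. A \emph{partner} of an even
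form $F$ is a form $F^*\in B$ such that $\lf(F^*)$ has the odd part
$\bar c^2s\,(x/y)\lf(F)$. Thus $\wt(F^*)=\wt(F)+24$. If $F'$ is even, then
$F^*F'$ is a partner of $FF'$.

\begin{lemma}\label{partner}
Every even form of odd degree $j$ has a partner. So do $Z_2$, $Y_2$, $Z_4$,
$Y_4$ and $Z_6$.
\end{lemma}
\begin{proof}
Extend the endomorphism $s^2+\sum u_i\sigma_i$ of $V$ to an
$\FF_2[u_i]$-linear derivation $\partial$. It commutes with $G$, and
$c^2\partial$ preserves $B$. We have
$$
\partial x=(p+u)x+(s^2+p+s)y,\qquad \partial y=(s+u)x+(p+u)y .
$$
Let $j$ be odd and $F=\phi+\phi'+O(k-2)$, with $\phi$ and $\phi'$ of weights $k$
and $k-1$. Denoting partial derivatives by subscripts we get
$$
\partial F=s^2y\,\phi_x+\bigl(p\phi+sx\,\phi_y+s^2y\,\phi'_x\bigr)+O(k+3).
\eqno(9)
$$
If $F$ is even then $\phi_x=0$ and $\phi_y=\phi/y$. As $\phi'_x$ has no odd part,
$F^*=c^2\partial F$ is a partner. For the remaining forms take
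$$
\begin{aligned}
Z_2^*&=\chi^2Z_2+c\tau Y_2,& Y_2^*&=\chi^2Y_2+c^3Z_2,\\
Z_4^*&=\chi^2Z_4+c\tau Y_4+c\chi hZ_2,\quad& Y_4^*&=\chi^2Y_4+c^3Z_4+c\chi hY_2,
\end{aligned}
$$
and $Z_6^*=\chi^2Z_6+cZ_5Y_1$. In each case (8) gives
$\lf(F^*)=\bar c^2(r/y)\lf(F)$.
\end{proof}

For $F=Y_{17}$ and for $F=h^7a$ we have $\phi'=0$. So (9) shows that
$\lf((h^7a)^*)=\bar c^2rx^{16}$, whence
$$
\lf(Y_{17})+s^{-4}\lf((h^7a)^*)=\bar cs^2w^2y .
\eqno(10)
$$
It also shows that in $Y_{17}^*:=c^2(\partial Y_{17}+\chi Z_{17})$ the terms of
weight $36$ cancel, and that the terms of weight $35$ have the odd part
$\bar c^3s^3w^2x$. We shall therefore count $Y_{17}$ as an even form with
leading form $\bar cs^2w^2y$ and partner $Y_{17}^*$.

A \emph{block of type $(i,\beta)$} is a set of four even forms of degree $j>2i$
whose leading forms have, as their terms of lowest degree in $x$,
$$
\bar c^{\,\delta(\alpha)}s^\alpha x^{2i}y^{j-2i}\qquad(\beta\leq\alpha\leq\beta+3).
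$$
Multiplying a block by $h$ or $a$ gives a block of type $(i+1,\beta)$.
Multiplying it by $Z_m$ with $m\leq10$ gives one of type $(i,\beta+4)$. Write
$\langle F,F'\rangle=\{F,\chi F,F',\chi F'\}$. The table of leading forms
provides the following blocks.
$$
\begin{array}{l|c}
\text{block}&\text{type}\\ \hline
A_m=\langle Z_m,Y_m\rangle\quad(m=1,2,4)&(0,2)\\
A_m=\langle Z_m,Z_{m-1}Y_1\rangle\quad(m=3,5,6,7,9,10)&(0,4)\\
B_3=\langle a,hY_1\rangle&(1,0)\\
B_8=\{Y_8',\ Z_8,\ \chi Z_8,\ Z_7Y_1\}&(0,3)\\
C_8=\{Y_8,\ h^2Y_4,\ \chi h^2Y_4,\ h^2Z_4\}&(2,1)\\
B_{11}=\langle Z_{11},h^4a\rangle&(5,-2)\\
B_{12}=\langle Y_{12},h^2Z_8\rangle&(2,2)\\
B_{15}=\{Y_{15},\ aZ_8Y_4,\ \chi aZ_8Y_4,\ aZ_8Z_4\}&(1,5)\\
C_{15}=\{Y_{15}',\ a^3h^3,\ \chi a^3h^3,\ a^2h^4Y_1\}&(6,-1)\\
D_{15}=\{aZ_{12},\ h^2Z_{11},\ \chi h^2Z_{11},\ h^6a\}&(7,-3)\\
B_{17}=\{Y_{17},\ Z_9Y_8',\ Z_9Z_8,\ \chi Z_9Z_8\}&(0,6)
\end{array}
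$$

\begin{proposition}\label{bases}
For each $j$ below, the forms in the listed blocks and their partners, together
with $\chi^\alpha h^{j/2}$ $(0\leq\alpha\leq3)$ if $j$ is even, are a basis of
$M_j$ over $\cP$.
$$
\begin{array}{r|l}
j&\text{blocks}\\ \hline
1&A_1\\
2&A_2\\
3&A_3,\ B_3\\
4&A_4,\ hA_2\\
5&A_5,\ aA_2,\ hB_3\\
6&A_6,\ hA_4,\ aB_3\\
7&A_7,\ aA_4,\ ahA_2,\ h^2B_3\\
9&A_9,\ hA_7,\ ahA_4,\ a^2B_3,\ h^3B_3\\
11&Z_7A_4,\ aB_8,\ h^2A_7,\ aC_8,\ a^2hB_3,\ B_{11}\\
13&Z_9A_4,\ aA_{10},\ ahB_8,\ a^3A_4,\ ahC_8,\ a^2h^2B_3,\ hB_{11}\\
15&Z_7B_8,\ B_{15},\ a^2A_9,\ aB_{12},\ a^3hA_4,\ a^4B_3,\ C_{15},\ D_{15}\\
17&B_{17},\ aZ_{10}A_4,\ hB_{15},\ a^3B_8,\ ahB_{12},\ a^3C_8,\ a^4hB_3,\
a^2B_{11},\ hD_{15}
\end{array}
$$
\end{proposition}
\begin{proof}
Each listed form has a factor covered by Lemma \ref{partner}, or is $Y_{17}$, so
the partners exist. The blocks in row $j$ have the types $(i,\alpha_i)$ for
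$0\leq i<n$, with $\alpha_i$ as in Theorem \ref{modules}. In total we have
$4(j+1)$ forms.

Let $K=\FF_2(s^4,p,u)$. Four consecutive powers of $s$ are a basis of $K(s)$ over
$K$. By looking at the lowest terms in $x$ we see that the leading forms of the
block elements and of the $\chi^\alpha h^{j/2}$ are independent over $K$. They
have no odd part. For the same reason the odd parts of the leading forms of the
partners are independent. So all $4(j+1)$ leading forms are independent over
$K$. For $j=17$ the replacement (10) does not change their span, since $(h^7a)^*$
is among the partners. The leading forms of $\chi_{10},\psi_{12},\chi_{48}$ are
algebraically independent elements of $K$. Hence our forms are independent over
$\cP$.

A block of type $(i,\alpha_i)$ and its partners contribute
$24\alpha_i+212-8(j-2i)$ to the sum of the weights. In every row
$\sum\alpha_i=2n$. So the sum is $260n-8n^2$ for $j=2n-1$, and
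$252n-8n^2+78$ for $j=2n$. In both cases this equals $e_j$, and Lemma
\ref{criterion} applies.
\end{proof}

This gives the numerators $N_j$. It remains to exclude the other values of $j$.
Put $\zeta=z_1+z_2$.

\begin{lemma}\label{coefficient}
Let $f\in T$ be invariant under $\sigma_3$, with $\wt(f)\leq14$ and
$\wt(\sigma_2f)\leq26$. Then $f$ is a linear combination of
$$
1,\quad\zeta,\quad\zeta^2,\quad z_1z_2,\quad c,\quad c\zeta,\quad\tau,\quad
\chi,\quad\chi\zeta ,
$$
which have $\wt=0,1,2,8,10,11,12,13,14$. Moreover $\wt(f)=14$ if and only if
$\wt(\sigma_2f)=25$.
\end{lemma}
\begin{proof}
As $\sigma_3$ preserves $\wt$, Lemma \ref{degree} shows that $f$ has degree at
most $8$. The $\sigma_3$-invariants of $T$ have as a basis the monomials in
$\zeta,z_1z_2,c,z_3$ of degree $\leq1$ in $c$. These four elements have the
leading forms $su$, $s^4u^2$, $s^4u$, $s^4$, of weights $1,8,10,12$. Two
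different basis monomials can have the same leading form only if the exponents
of $\zeta$ differ by a non-zero multiple of $4$. In degree $\leq8$ one of them
would be $\zeta^4$, and no other basis monomial has leading form $s^4u^4$. So $f$
involves only basis monomials with $\wt\leq14$. Since $z_1z_2=\chi+\zeta z_3$, it
lies in the span of $1,z_3,c,\chi$ over $\FF_2[\zeta]$.

The images of $\zeta,z_3,c,\chi$ under $\sigma_2$ have the leading forms $s^4$,
$s^2u$, $s^4u$, $s^5u$, of weights $12,4,10,13$. Again there is no cancellation.
So $f$ is a combination of $1,\zeta,\zeta^2,z_3,z_3\zeta,c,c\zeta,\chi,\chi\zeta$,
which have the same span as the elements in the statement. The last one has
$\wt=14$, and its image has $\wt=25$. For the others these two numbers are at
most $13$ and $24$.
\end{proof}

\begin{proposition}\label{notfree}
The module $M_j$ is not free over $\cP$ for $j=8,10,12,14,16$ and for $j\geq18$.
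\end{proposition}
\begin{proof}
Let $\bar M_j=M_j/\psi_1M_j$ be the span of the leading forms. If $M_j$ is free,
then $s^4,\bar c^3$ is a regular sequence on $\bar M_j$. A rational function
$\phi$ with $s^4\phi\in\bar M_j$ and $\bar c^3\phi\in\bar M_j$ must then lie in
$\bar M_j$. The following three functions satisfy these two conditions:
$$
\begin{aligned}
\phi_8&=\bar cs^2ux^8,& s^4\phi_8&=\lf(\chi^2h^4),&
\bar c^2\phi_8&=\lf(\chi Y_8'+c^3Z_8),\\
\phi_{12}&=\bar cs^3wy^4,& s^4\phi_{12}&=\lf(\chi Z_3Z_9),&
\bar c^2\phi_{12}&=\lf(Y_4Y_8'),\\
\phi_{16}&=s^{-4}x^{16},& s^4\phi_{16}&=\lf(h^8),&
\bar c^3\phi_{16}&=\lf(ch^2Y_{12}+Y_8^2).
\end{aligned}
$$
So do their products with powers of $\lf(h)=x^2$ and $\lf(a)=x^2y$. The products
obtained from $\phi_{16}$ are not polynomials. This settles $j=16$ and
$j\geq18$.

For a form $F$ of weight $(j,k)$ let $f$ be the coefficient of $x^j$. It is
invariant under $\sigma_3$, and $\sigma_2f$ is the coefficient of $y^j$. Thus
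$\wt(f)\leq k$ and $\wt(\sigma_2f)\leq k+j$. For $k=\wt(F)$ equality holds
precisely when $x^j$, respectively $y^j$, occurs in $\lf(F)$.

If $\lf(F)$ were $\phi_8$ or $x^2\phi_8$, we would have $\wt(f)=14$ and
$\wt(\sigma_2f)\leq24$. If it were $\phi_{12}$, we would have $\wt(f)\leq12$ and
$\wt(\sigma_2f)=25$. Both contradict Lemma \ref{coefficient}.

Finally suppose that $\lf(F)=x^2\phi_{12}$, so that $F$ has weight $(14,13)$.
Then $\wt(f)\leq12$ and $\wt(\sigma_2f)\leq26$. So $f$ is a combination of the
first seven elements in Lemma \ref{coefficient}. These are the coefficients of
$x^{14}$ in
$$
h^7,\quad hZ_{12},\quad Z_7^2,\quad hY_{12},\quad ch^7,\quad chZ_{12},\quad
\tau h^7,
$$
all of which have $\wt\leq12$. We may therefore assume that $f=0$. Then $F$ is
divisible by $y$, and by invariance it is divisible by $a$. The form $F/a\in B$
has weight $(11,14)$ and leading form $\bar cs^3wy^3$. Its coefficient of
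$x^{11}$ has $\wt\leq13$, and its coefficient of $y^{11}$ has $\wt=25$. This again
contradicts Lemma \ref{coefficient}.
\end{proof}

Together with (1), Propositions \ref{bases} and \ref{notfree} prove Theorem
\ref{modules}.

\begin{example}
The module $M_1$ has a basis over $\cP$ with
$k=11$, $15$, $24$, $28$, $35$, $39$, $48$, $52$. So $\EE\otimes L^k$ has a
non-zero section in characteristic $2$ exactly for $k\geq11$. In every other
characteristic it has none, because $-1$ acts on it non-trivially.
\end{example}

\begin{thebibliography}{99}

\bibitem{CFG17} F.~Cl\'ery, C.~Faber, G.~van der Geer:
\emph{Covariants of binary sextics and vector-valued Siegel modular forms of
genus two.} Math. Ann. 369 (2017), 1649--1669.

\bibitem{CFG19} F.~Cl\'ery, C.~Faber, G.~van der Geer:
\emph{Covariants of binary sextics and modular forms of degree 2 with
character.} arXiv:1803.05624.

\bibitem{CFG20} F.~Cl\'ery, C.~Faber, G.~van der Geer:
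\emph{Concomitants of ternary quartics and vector-valued Siegel and
Teichm\"uller modular forms of genus three.} arXiv:1908.04248.

\bibitem{CG} F.~Cl\'ery, G.~van der Geer:
\emph{Modular forms of degree 2 and curves of genus 2 in characteristic 2.}
Int. Math. Res. Not. 2022, no.~7, 5204--5218.

\bibitem{CG26} F.~Cl\'ery, G.~van der Geer:
\emph{Rings of hyperelliptic and Siegel modular forms of genus three.}
arXiv:2612.13191.

\bibitem{vD} C.~H.~van Dorp:
\emph{Generators for a module of vector-valued Siegel modular forms of degree 2.}
arXiv:1301.2910.

\bibitem{Ibukiyama} T.~Ibukiyama:
\emph{Vector valued Siegel modular forms of symmetric tensor weight of small
degrees.} Comment. Math. Univ. St. Pauli 61 (2012).

\bibitem{Igusa1960} J.-I.~Igusa:
\emph{Arithmetic variety of moduli for genus two.}
Ann. of Math. 72 (1960), 612--649.

\bibitem{Igusa1962} J.-I.~Igusa:
\emph{On Siegel modular forms of genus two.}
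Amer. J. Math. 84 (1962), 175--200.

\bibitem{Katz} N.~M.~Katz:
\emph{Higher congruences between modular forms.}
Ann. of Math. 101 (1975), 332--367.

\bibitem{LR} R.~Lercier, C.~Ritzenthaler:
\emph{Siegel modular forms of degree three and invariants of ternary quartics.}
arXiv:1907.07431.

\bibitem{MR} J.~M\"uller, C.~Ritzenthaler:
\emph{On the ring of invariants of ordinary quartic curves in characteristic 2.}
arXiv:math/0405052.

\bibitem{NR} E.~Nart, C.~Ritzenthaler:
\emph{Non hyperelliptic curves of genus three over finite fields of
characteristic two.} arXiv:math/0312366.

\bibitem{OS} F.~Oort, J.~Steenbrink:
\emph{The local Torelli problem for algebraic curves.}
In: Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers 1979,
Sijthoff \& Noordhoff, 1980, 157--204.

\bibitem{OU} F.~Oort, K.~Ueno:
\emph{Principally polarized abelian varieties of dimension two or three are
Jacobian varieties.} J. Fac. Sci. Univ. Tokyo Sect. IA 20 (1973), 377--381.

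\bibitem{Runge} B.~Runge:
\emph{On Siegel modular forms, part I.}
J. Reine Angew. Math. 436 (1993), 57--85.

\bibitem{Satoh} T.~Satoh:
\emph{On certain vector valued Siegel modular forms of degree two.}
Math. Ann. 274 (1986).

\bibitem{Serre} J.-P.~Serre: Appendix to K.~Lauter,
\emph{Geometric methods for improving the upper bounds on the number of rational
points on algebraic curves over finite fields.}
J. Algebraic Geom. 10 (2001), 19--36.

\bibitem{Tsuyumine} S.~Tsuyumine:
\emph{On Siegel modular forms of degree three.}
Amer. J. Math. 108 (1986), 755--862.

\end{thebibliography}

\end{document}
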